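\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newenvironment{proof}{\noindent {\bf Proof }}
{\hfill $\bullet$ \vspace{0.25cm}}

\def\P{{\mathbb P}}
\def\E{{\mathbb E}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\N{{\mathbb N}}
\def\F{{\mathcal F}}
\def\G{{\mathcal G}}
\def\eps{\varepsilon}
\def\unk{\mathord{?}}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{\indent Proposition}
\newtheorem{rem}{\indent Remark}
\newtheorem{lem}{\indent Lemma}
\newtheorem{cor}{\indent Corollary}
\newtheorem{ex}{\indent Example}

\title{Infinite neural nets with memory of variable length -- sharp conditions for uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study the infinite systems of spiking neurons introduced by Galves and L\"ocherbach, in which every neuron forgets its input when it spikes. They proved existence and uniqueness when the synaptic weights decay fast and the probability $\delta$ of a spontaneous spike is large enough. We show that a stationary process exists for every $\delta>0$. We then give an explicit condition for uniqueness, perfect simulation and loss of memory which involves no rate of decay of the weights. It follows that uniqueness holds for $\delta$ close to $1$ whenever the total strength carried by infinitesimal synapses is less than $1$. Among conditions on the inputs of individual neurons, this one is necessary and sufficient. We find the optimal threshold for $\delta$ in terms of the total strength of the interaction, and we locate the critical strength for each prescribed aging function within a factor $4$. Finally, for systems without spontaneous spikes, we obtain a criterion which is optimal for every shape of the memory.
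\end{abstract}

\section{Introduction}
A cortical neuron receives input from thousands of other neurons, and each of them has only a small effect on it. The neuron accumulates this input until it spikes, and then it starts afresh. Galves and L\"ocherbach (2013) turned this picture into a non Markovian system with countably many components. The first question about such a system is whether the local spiking rules determine its law.

Their main theorem gives a positive answer if each neuron spikes spontaneously with a sufficiently large probability $\delta$. The proof uses a Kalikow-type decomposition along nested neighborhoods, in which every synapse is charged the size of the neighborhoods needed to reach it. As a result the weights have to decay fast. Moreover, a neuron with $K$ equal synapses is allowed a total weight of order $1/K$ only, so that the condition is most restrictive for the highly connected nets which motivate the model.

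Several later papers deal with related questions. The closest to ours is Ost and Reynaud-Bouret (2020), who use neighborhoods that need not be nested and apply this to the model with linear spiking functions and summable memory. In continuous time, Kalikow-type decompositions were developed by Hodara and L\"ocherbach (2017) and by Phi et al.\ (2023). Gon\c calves and Mauffret (2026) study nearest neighbor interactions on $\Z$, and Papageorgiou (2019) obtains uniqueness for a Markovian version in which a drift dominates the weights. In the opposite direction, Ferrari et al.\ (2018) prove a phase transition for a continuous time system with a silent absorbing state. Some smallness condition is needed in discrete time as well, since the model contains Stavskaya's automaton, which is not ergodic for small $\delta$ (Toom 1968). To our knowledge, it was not known which conditions are really needed in the original non linear model.

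We answer this question by proving uniqueness criteria together with converses. In the criteria, each synapse is charged only the probability that it transmits an uncertainty. For example, for neurons without leakage, with Lipschitz constant $\gamma$ and total incoming weight at most $w$, uniqueness holds as soon as $\gamma w<\delta^2$, whatever the number of synapses. It can fail as soon as $\gamma w>4\delta^2/(1+\delta)^2$.

Our main tool is a three-valued envelope process. This device comes from the perfect simulation of Markovian systems, see H\"aggstr\"om and Nelander (1999), Huber (2004), Bu\v si\'c et al.\ (2013) and Marcovici et al.\ (2019), and we combine it with a contraction argument in the spirit of Dobrushin and of Vaserstein (1969). The difficulty here is that the length of the memory of a neuron is itself uncertain, and is correlated with the input through feedback. We deal with this by counting the effects of each uncertainty forward in time, up to the next possible spike of the receiving neuron. For the converses we transfer bistability from a mean field description, where it is a familiar phenomenon (see e.g.\ Cormier et al.\ 2020), to a tree. The idea of restoring a signal by averaging many independent inputs goes back to von Neumann (1956).

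The plan of the paper is the following. Section \ref{sec:def} contains the model and the results on existence, uniqueness and loss of memory. Section \ref{sec:opt} explains in which sense they are optimal. The proofs occupy Sections \ref{sec:env}, \ref{sec:tree} and \ref{sec:last}.

\section{The model: Existence, uniqueness and perfect simulation}\label{sec:def}
Let $I$ be a countable set of neurons and $\N=\{1,2,\ldots\}$. A {\it network} consists of synaptic weights $W_{j\to i}\in\R$, with $W_{i\to i}=0$, and of aging functions $g_j:\N\to\R_+$, such that
\begin{equation}\label{eq:finite}
\sum_j |W_{j\to i}|\,g_j(n)<\infty\qquad\mbox{for all } i\in I,\ n\in\N .
\end{equation}
We put $w=\sup_i\sum_j|W_{j\to i}|\in[0,\infty]$. A constant $\gamma>0$ is fixed throughout, and the spiking functions $\phi_i:\R\times\N\to[0,1]$ are always supposed to satisfy
\begin{equation}\label{eq:Lip}
|\phi_i(u,n)-\phi_i(u',n)|\le\gamma|u-u'| .
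\end{equation}
In a configuration $x\in\{0,1\}^{I\times\Z}$, the value $x_t(i)=1$ stands for a spike of neuron $i$ at time $t$. Write $L^i_t(x)=\sup\{s<t:x_s(i)=1\}$ and
\begin{equation}\label{eq:p}
p_{(i,t)}(x)=\phi_i\Big(\sum_jW_{j\to i}\sum_{s=L^i_t(x)}^{t-1}g_j(t-s)x_s(j),\ t-L^i_t(x)\Big).
\end{equation}
The two arguments of $\phi_i$ are the {\it potential} and the {\it age} of the neuron. Let $X$ be the canonical chain and $\F_t=\sigma(X_s,s\le t)$. A probability measure $P$ on $\{0,1\}^{I\times\Z}$ is {\it compatible} if, for all $t\in\Z$ and all finite $J\subset I$,
\begin{equation}\label{eq:dyn}
P(X_t(i)=1\mbox{ for all }i\in J\,|\,\F_{t-1})=\prod_{i\in J}p_{(i,t)}(X).
\end{equation}
Equivalently, given the past, the neurons spike independently with probabilities (\ref{eq:p}). Stationary means invariant under time shifts.

We begin with systems having spontaneous spikes. For $\delta\in\,]0,1[$, we call $(\phi_i)$ {\it $\delta$-admissible} if (\ref{eq:Lip}) holds and $\phi_i\ge\delta$ for all $i$. In this case we put $p_{(i,t)}(x)=\delta$ when $L^i_t(x)=-\infty$, an event which is negligible for every compatible measure. With the convention $0\cdot\infty=0$, define
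\begin{equation}\label{eq:S}
\hat g_j(\delta)=\sum_{m\ge1}(1-\delta)^{m-1}g_j(m),\qquad
S(\delta)=\sup_i\sum_j\min\big\{1-\delta,\ \gamma|W_{j\to i}|\,\hat g_j(\delta)\big\}.
\end{equation}

\begin{theo}\label{theo:1}[Systems with spontaneous spikes]\\
Consider any network, any $\delta\in\,]0,1[$ and any $\delta$-admissible family $(\phi_i)$.
\begin{enumerate}
\item There is at least one stationary compatible measure.
\item If
\begin{equation}\label{eq:main}
S(\delta)<\delta ,
\end{equation}
then there is only one compatible measure, stationary or not.
\end{enumerate}
\end{theo}

Since $S$ is non increasing, (\ref{eq:main}) holds for every $\delta$ larger than
$$\delta_*=\inf\{\delta\in\,]0,1[\ :S(\delta)<\delta\},\qquad\inf\emptyset=1.$$

\begin{rem}\label{rem:GL}
Theorem \ref{theo:1} contains Theorem 1 of Galves and L\"ocherbach (2013), including the explicit range of $\delta$ given by its proof. They fix increasing sets $V_i(k)$, $k\ge0$, which start from $V_i(0)=\{i\}$ and exhaust the neurons acting on $i$. With $G(n)=\sup_j\sum_{m\le n}g_j(m)$, they assume that
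$$C=\sup_i\sum_{k\ge1}|V_i(k)|\sum_{j\notin V_i(k-1)}|W_{j\to i}|,\qquad
{\cal E}=G(1)+\sum_{n\ge2}(1-\delta)^{n-2}n^2G(n)$$
are finite, and their threshold is defined by $2\gamma C(1-\delta){\cal E}\le1$.

For any $M>0$, one can remove at most $M$ synapses of neuron $i$ so that the remaining ones have total absolute weight at most $C/M$. Indeed, remove $V_i(k-1)\setminus\{i\}$ for the first $k\ge1$ with $|V_i(k)|>M$, or all synapses if there is no such $k$. Hence $S(\delta)\le(1-\delta)M+\gamma CM^{-1}\sup_j\hat g_j(\delta)$. Moreover $\sum_{n>m}(1-\delta)^{n-2}n^2\ge4\delta^{-2}(1-\delta)^{m-1}$, which gives $\hat g_j(\delta)\le\delta^2{\cal E}/4$. Optimizing in $M$, we get $S(\delta)^2\le\delta^2\gamma C(1-\delta){\cal E}\le\delta^2/2$.
\end{rem}

\begin{ex}
Take $g_j\equiv1$. Then (\ref{eq:main}) holds if $\gamma w<\delta^2$. When every neuron has $K$ synapses of weight $w/K$, we have $2C\ge Kw$ and ${\cal E}\ge\delta^{-4}$, so the earlier condition requires $K(1-\delta)\gamma w\le\delta^4$.
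\end{ex}

In the second type of system there need not be any spontaneous spikes. Instead, $\phi_i$ does not depend on the age, and the {\it kernel}
$$\psi_i(n)=\gamma\sum_j|W_{j\to i}|\,g_j(n)$$
of each neuron is summable in $n$. Formula (\ref{eq:p}) then also makes sense when $L^i_t(x)=-\infty$. For a summable $\psi:\N\to\R_+$ we put
\begin{equation}\label{eq:kappa}
T_\psi(m)=\sum_{n>m}\psi(n),\qquad \Pi_\psi=\prod_{m\ge1}\big(1-T_\psi(m)\big)_+,\qquad\kappa(\psi)=T_\psi(0)+1-\Pi_\psi .
\end{equation}

\begin{theo}\label{theo:2}[Systems with summable memory]\\
Suppose that $\phi_i(u,n)=\phi_i(u)$, that the kernels are summable and that
\begin{equation}\label{eq:main2}
\sup_i\kappa(\psi_i)<1 .
\end{equation}
Then there is exactly one compatible measure, and it is stationary.
\end{theo}

\begin{rem}
Since $\kappa(\psi)\le\sum_{m\ge0}T_\psi(m)$, condition (\ref{eq:main2}) is weaker than $\sup_i\sum_nn\psi_i(n)<1$. The latter follows from the hypothesis of Theorem 2 of Galves and L\"ocherbach (2013), which carries additional factors $(k+1)|V_i(k)|$. For linear $\phi_i$, a first moment condition of this kind comes out of the decomposition of Ost and Reynaud-Bouret (2020). Products like $\Pi_\psi$ are classical for a single chain of infinite order, see Harris (1955), Bressaud et al.\ (1999) and Comets et al.\ (2002).
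\end{rem}

The proof of uniqueness gives the following additional information. We write $X_F$ for the restriction of $X$ to a set $F\subset I\times\Z$.

\begin{cor}\label{cor:1}
Let $P$ be the measure given by part 2 of Theorem \ref{theo:1} or by Theorem \ref{theo:2}.
\begin{enumerate}
\item For finite $F$, the law of $X_F$ can be sampled exactly by a procedure which almost surely reads finitely many i.i.d.\ uniform variables.
\item There are numbers $d_t(i)\ge0$, non increasing in $t$, with $\sup_i\sum_{t\ge1}d_t(i)<\infty$, such that for all $F\subset I\times\N$ and all measurable $f:\{0,1\}^F\to[0,1]$,
$$\big|E[f(X_F)|\F_0]-E[f(X_F)]\big|\le\sum_{(i,t)\in F}d_t(i).$$
\item Suppose that $\delta>\delta_*$ in the case of Theorem \ref{theo:1}, or that $\sup_i\sum_ne^{\beta n}\psi_i(n)<\infty$ for some $\beta>0$ in the case of Theorem \ref{theo:2}. Then $\sup_id_t(i)$ decays exponentially in $t$.
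\end{enumerate}
\end{cor}

The rate obtained by Galves and L\"ocherbach (2013) is $1/t$ for systems with spontaneous spikes. For summable memory it is exponential provided $\beta$ is large and the weights decay exponentially.

\section{Optimality of the conditions}\label{sec:opt}
The {\it row} of a neuron $i$ is the list of the pairs $(W_{j\to i},g_j)$ with $W_{j\to i}\ne0$, up to relabeling. All the conditions of Section \ref{sec:def}, including those recalled in Remark \ref{rem:GL}, depend only on the set of rows of the network. To test such conditions we use the {\it tree} of a row $(w_k,g_k)_{k\in{\cal K}}$. Its neurons are the finite words $z$ over ${\cal K}$, and the root is the empty word. The child $zk$ of $z$ has aging function $g_k$, we put $W_{zk\to z}=w_k$, and all other weights vanish. Thus every neuron of the tree has the given row.

We call a network {\it bistable at level $\delta$} if it has two distinct stationary compatible measures for some $\delta$-admissible family $(\phi_i)$.

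The quantity which replaces fast decay of the weights is the strength carried by infinitesimal synapses,
\begin{equation}\label{eq:omega}
\omega=\lim_{\eps\downarrow0}\ \sup_i\sum_jv_{ij}1_{\{v_{ij}\le\eps\}},\qquad\mbox{where } v_{ij}=\gamma|W_{j\to i}|\,g_j(1).
\end{equation}

\begin{theo}\label{theo:3}[A necessary and sufficient condition]\\
Suppose that $w<\infty$ and that $\sup_jg_j(n)$ grows at most exponentially in $n$.
\begin{enumerate}
\item If $\omega<1$, then $\delta_*<1$. Hence uniqueness holds for all $\delta$ close to $1$, in every network built from the same rows.
\item If $\omega\ge1$, then for every $\delta\in\,]0,1[$ the network has a row whose tree is bistable at level $\delta$.
\end{enumerate}
\end{theo}

The growth assumption says precisely that ${\cal E}<\infty$ for some $\delta<1$. The fast decay assumption $C<\infty$ forces $\omega=0$, since by Remark \ref{rem:GL} the sum in (\ref{eq:omega}) is at most $M\eps+\gamma G(1)C/M$ for every $M$.

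\begin{ex}
Let $I=\Z^d$, $g_j\equiv1$ and $W_{j\to i}=W(j-i)$ with $\sum_j|W(j)|<\infty$. Then $\omega=0$, so that $\delta_*<1$ for every $\gamma$. This covers $W(j)=\|j\|^{-\alpha}$ in the whole summable range $\alpha>d$. The corresponding example of Galves and L\"ocherbach (2013) has $\alpha>2d+1$.
\end{ex}

We turn to the value of the threshold. For $g\not\equiv0$, let $\theta_c(\delta,g)$ be the supremum of the $\theta\ge0$ such that every network with $g_j=g$ for all $j$ and $\gamma w\le\theta$ has a unique compatible measure, for every $\delta$-admissible family. Put
$$B=\sum_{m\ge2}(1-\delta)^{m-2}g(m),\qquad\chi(p)=\frac{g(1)}{\delta+p}+\frac{pB}{(\delta+p)^2},\qquad 0<p\le1-\delta .$$

\begin{theo}\label{theo:4}[Location of the threshold]\\
Let $\delta\in\,]0,1[$ and suppose that $\theta\chi(p)>1$ for some $p$. Then for all large $K$, the tree with $K$ synapses of weight $\theta/(\gamma K)$ and aging function $g$ is bistable at level $\delta$. The functions $\phi_i$ can be taken all equal and non decreasing in the potential. As a consequence,
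\begin{equation}\label{eq:twosided}
\frac{\delta}{\hat g(\delta)}\ \le\ \theta_c(\delta,g)\ \le\ \frac1{\sup_p\chi(p)}\ \le\ \frac{\min\{4\delta,1\}}{\hat g(\delta)} .
\end{equation}
In particular, $\theta_c(\delta,g)>0$ if and only if $\hat g(\delta)<\infty$.
\end{theo}

For $g=1_{\{1\}}$ we have $\sup_p\chi(p)=1/\delta$, hence $\theta_c=\delta$. So there is no $\delta$ for which the right hand side of (\ref{eq:main}) can be increased. It also follows that, in the class of networks with $\sup_i\sum_n\psi_i(n)\le\theta<1$, the optimal threshold for $\delta$ is exactly $\theta$. For $g\equiv1$, the maximum of $\chi$ is attained at $p=\delta(1-\delta)/(1+\delta)$, and we obtain
$$\delta^2\le\theta_c\le\frac{4\delta^2}{(1+\delta)^2}.$$

Our last result shows that Theorem \ref{theo:2} cannot accommodate any kernel with $\kappa(\psi)>1$. Observe that the kernel $\rho1_{\{1\}}$ has $\kappa=\rho$.

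\begin{theo}\label{theo:5}[Optimality for every summable kernel]\\
Let $\psi$ be summable with $\kappa(\psi)>1$, that is, $\Pi_\psi<T_\psi(0)$, and let $\Pi_\psi/T_\psi(0)<\rho<1$. Then there is a system with two distinct stationary compatible measures in which every neuron has kernel $\psi$ or $\rho1_{\{1\}}$. Its neurons have finitely many synapses, all inhibitory, and the functions $\phi_i(u,n)=\phi_i(u)$ are non decreasing and bounded away from $0$.
\end{theo}

If $\sum_nn\psi(n)=\infty$, then $\Pi_{\eps\psi}=0$ for all $\eps>0$, so uniqueness can fail for arbitrarily weak interactions. A finite first moment of the kernel is therefore exactly what is needed for a weak interaction regime. This is an effect of the reset. For Hawkes processes without reset, the criterion of Br\'emaud and Massouli\'e (1996) involves only the total mass of the kernel.

\begin{rem}
We do not determine $\theta_c(\delta,g)$ for a general fixed $g$. The bounds (\ref{eq:twosided}) leave a factor of at most $\min\{4,1/\delta\}$, and the upper bound uses spiking functions which depend on the age. Also, our converses concern classes of networks described by their rows or kernels. A particular wiring, such as a disjoint union of finite networks, may have a unique compatible measure for other reasons.
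\end{rem}

\section{The envelope process and proof of Theorems \ref{theo:1} and \ref{theo:2}}\label{sec:env}
Let $(U_t(i))_{i\in I,t\in\Z}$ be i.i.d.\ uniform variables on $]0,1[$, with law $\P$ and expectation $\E$, and let $\G_t=\sigma(U_s(i),s\le t,i\in I)$. From any given past, the dynamics (\ref{eq:dyn}) is realized by the recursion
\begin{equation}\label{eq:rec}
X_t(i)=1_{\{U_t(i)\le p_{(i,t)}(X)\}} .
\end{equation}
Existence follows by compactness, because the discontinuities of (\ref{eq:p}) are negligible.

\begin{lem}\label{lem:closed}
Let $(\phi_i)$ be $\delta$-admissible and let $P_n\to P$ weakly. Suppose that for each $t$ and each finite $J$, the measure $P_n$ satisfies (\ref{eq:dyn}) for all large $n$. Then $P$ is compatible.
\end{lem}

\begin{proof}
For fixed $i,t,m$ and large $n$ we have $P_n(L^i_t<t-m)\le(1-\delta)^m$. This event is a cylinder, so the bound holds for $P$, and $L^i_t>-\infty$ $P$-almost surely. By (\ref{eq:finite}) and (\ref{eq:Lip}), $p_{(i,t)}$ is continuous at every $x$ with $L^i_t(x)>-\infty$. Hence, if $f$ depends on finitely many coordinates before time $t$, the identity $E_n[f\prod_{i\in J}X_t(i)]=E_n[f\prod_{i\in J}p_{(i,t)}]$ passes to the limit.
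\end{proof}

\begin{proof}{\bf of Theorem \ref{theo:1}, part 1.}
Let $Q_l$ be the law of the chain which equals $1$ everywhere up to time $-l$ and follows (\ref{eq:rec}) afterwards. The measure $P_n=n^{-1}\sum_{l=n+1}^{2n}Q_l$ satisfies (\ref{eq:dyn}) for $t\ge-n$, and its total variation distance to its time shift is at most $1/n$. By compactness $(P_n)$ has a limit point. It is stationary, and it is compatible by Lemma \ref{lem:closed}.
\end{proof}

We now prove the two uniqueness statements together. In the setting of Theorem \ref{theo:2} we put $\delta=0$.

Say that $x\in\{0,1\}^{I\times\Z}$ {\it fits} an array of symbols $0,1,\unk$ if the two agree wherever the symbol is $0$ or $1$. For a finite set $\Lambda\subset I$ and $n\ge0$, the {\it envelope process} $Y=Y^{\Lambda,n}$ is defined as follows. We put $Y_t(i)=\unk$ if $t\le-n$ or $i\notin\Lambda$. Otherwise, let $p^-_t(i)$ and $p^+_t(i)$ be the infimum and the supremum of $p_{(i,t)}(x)$ over all $x$ which fit $(Y_s)_{s<t}$, and put
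$$Y_t(i)=\left\{\begin{array}{ll}1&\mbox{if }U_t(i)\le p^-_t(i),\\ \unk&\mbox{if }p^-_t(i)<U_t(i)\le p^+_t(i),\\0&\mbox{if }U_t(i)>p^+_t(i).\end{array}\right.$$
The variables $p^\pm_t(i)$ are functions of finitely many earlier symbols, so they are $\G_{t-1}$-measurable. Induction on time gives two properties.
\begin{enumerate}
\item[(a)] Every configuration which satisfies (\ref{eq:rec}) for $t>-n$ fits $Y^{\Lambda,n}$.
\item[(b)] A symbol $0$ or $1$ of $Y^{\Lambda,n}$ does not change when $\Lambda$ and $n$ are increased.
\end{enumerate}
Let $d^\Lambda_t(i)=\P(Y^{\Lambda,0}_t(i)=\unk)$, so that $\P(Y^{\Lambda,n}_t(i)=\unk)=d^\Lambda_{t+n}(i)$. By (b), $d^\Lambda_t(i)$ is non increasing in $t$ and in $\Lambda$. We put
$$d_t(i)=\lim_{\Lambda\uparrow I}d^\Lambda_t(i).$$

To estimate $d_t(i)$ we introduce the coefficients
$$c_{ij}(m)=\gamma|W_{j\to i}|\,g_j(m)\ \ (j\ne i),\qquad
c_{ii}(m)=\left\{\begin{array}{ll}1&\mbox{for Theorem \ref{theo:1}},\\T_{\psi_i}(m)&\mbox{for Theorem \ref{theo:2}}.\end{array}\right.$$
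For $c:\N\to\R_+$ and $\lambda\ge1$, let $A_\lambda(c)$ be the supremum of $\sum_{m\ge1}\lambda^m\beta_m$ over all non negative sequences $(\alpha_m),(\beta_m)$ such that
\begin{equation}\label{eq:ab}
\alpha_1=1,\qquad\beta_m\le c(m)\alpha_m,\qquad\alpha_{m+1}+\beta_m\le(1-\delta)\alpha_m .
\end{equation}
One should think of $\alpha_m$ as the probability that an uncertainty can still act on a given neuron $m$ steps later, and of $\beta_m$ as the probability that it creates a new uncertainty at that step.

\begin{prop}\label{prop:key}
If $a:=\sup_i\sum_{j\in I}A_\lambda(c_{ij})<1$, then
$$\sup_i\sum_{t\ge1}\lambda^td_t(i)\le\frac a{1-a}.$$
\end{prop}

\begin{proof}
Fix $\Lambda$ and $i\in\Lambda$. Write $Y=Y^{\Lambda,0}$ and $Z_s(j)=1_{\{Y_s(j)=\unk\}}$. For $t\ge1$ put
$$q_t=p^+_t(i)-p^-_t(i)=\E[Z_t(i)|\G_{t-1}].$$

$1.$ Let $\sigma$ be the last time $s<t$ with $Y_s(i)\ne0$. Since $Y_0(i)=\unk$, we have $\sigma\ge0$. We claim that
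\begin{equation}\label{eq:osc}
q_t\le\sum_{j\in I}\sum_{s=\sigma}^{t-1}c_{ij}(t-s)Z_s(j).
\end{equation}
If $Y_\sigma(i)=1$, then $L^i_t(x)=\sigma$ for all $x$ which fit $(Y_s)_{s<t}$, and (\ref{eq:osc}) follows from (\ref{eq:Lip}). If $Y_\sigma(i)=\unk$, the right hand side contains the term $c_{ii}(t-\sigma)$. In the setting of Theorem \ref{theo:1} this term equals $1$, which proves the claim. In the setting of Theorem \ref{theo:2}, all fitting configurations have $L^i_t(x)\le\sigma$. Compare the potentials of two of them, multiplied by $\gamma$. The difference coming from times $s\ge\sigma$ is bounded by the terms $j\ne i$ of (\ref{eq:osc}). For $s<\sigma$, the factor multiplying $W_{j\to i}g_j(t-s)$ is $0$ or $1$ in each potential, so these times contribute at most $T_{\psi_i}(t-\sigma)=c_{ii}(t-\sigma)$. This proves (\ref{eq:osc}).

$2.$ For $s\ge0$ and $m\ge1$, consider the event
$$O_{s,m}=\{Y_u(i)=0\mbox{ for all }s<u<s+m\}\in\G_{s+m-1}.$$
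The event $O_{s,t-s}$ occurs if and only if $s\ge\sigma$. Moreover, (\ref{eq:osc}) stays true when each summand is truncated at $q_t$. Therefore
\begin{equation}\label{eq:osc2}
q_t\le\sum_{j\in I}\sum_{s=0}^{t-1}Z_s(j)\,1_{O_{s,t-s}}\min\{q_t,c_{ij}(t-s)\}.
\end{equation}
Fix $j$ and $s$, and put
$$\alpha_m=\P(O_{s,m}|\G_s),\qquad\beta_m=\E\big[1_{O_{s,m}}\min\{q_{s+m},c_{ij}(m)\}\,\big|\,\G_s\big].$$
We have $\alpha_{m+1}=\E[1_{O_{s,m}}(1-p^+_{s+m}(i))|\G_s]$ and $1-p^+_{s+m}(i)+q_{s+m}=1-p^-_{s+m}(i)\le1-\delta$. Hence (\ref{eq:ab}) holds almost surely with $c=c_{ij}$, and $\sum_m\lambda^m\beta_m\le A_\lambda(c_{ij})$.

$3.$ Fix $N$ and let $D^\Lambda_j=\sum_{t=1}^N\lambda^td^\Lambda_t(j)$. Multiply (\ref{eq:osc2}) by $\lambda^t$, sum over $1\le t\le N$ and take expectations. Since $Z_s(j)$ is $\G_s$-measurable, step 2 gives
$$D^\Lambda_i\le\sum_{j\in I}A_\lambda(c_{ij})\sum_{s=0}^{N-1}\lambda^s\E[Z_s(j)]\le\sum_{j\in I}A_\lambda(c_{ij})(1+D^\Lambda_j).$$
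All the $D^\Lambda_j$ are bounded by $N\lambda^N$. By dominated convergence, their limits $D_j$ as $\Lambda\uparrow I$ satisfy the same inequality, now for every $i\in I$. Thus $\sup_iD_i\le a(1+\sup_iD_i)$, where the supremum is finite. It remains to let $N\to\infty$.
\end{proof}

\begin{lem}\label{lem:A}
For all $c:\N\to\R_+$ and $\lambda\ge1$,
\begin{align}
A_\lambda(c)&\le\sum_{m\ge1}\lambda^m(1-\delta)^{m-1}c(m),\label{eq:A1}\\
A_\lambda(c)&\le\lambda(1-\delta)\qquad\mbox{if }\lambda(1-\delta)\le1,\label{eq:A2}\\
A_\lambda(c)&\le1-\prod_{m\ge1}(1-c(m))_++\sum_{m\ge1}(\lambda^m-1)c(m).\label{eq:A3}
\end{align}
\end{lem}

\begin{proof}
The first bound follows from $\alpha_m\le(1-\delta)^{m-1}$. If $\lambda(1-\delta)\le1$, then
$$\lambda^m\beta_m\le\lambda^m(1-\delta)\alpha_m-\lambda^m\alpha_{m+1}\le(1-\delta)(\lambda^m\alpha_m-\lambda^{m+1}\alpha_{m+1}),$$
and summing over $m$ gives the second one. For the third one, put $R_m=1-\sum_{l<m}\beta_l$. By induction $R_m\ge\alpha_m\ge0$, hence $R_{m+1}\ge(1-c(m))_+R_m$. This yields $\sum_m\beta_m\le1-\prod_m(1-c(m))_+$, and we conclude using $\beta_m\le c(m)$.
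\end{proof}

\begin{proof}{\bf of Theorem \ref{theo:1}, part 2, and of Theorem \ref{theo:2}.}
Take $\lambda=1$. Under (\ref{eq:main}), the bounds (\ref{eq:A1}) and (\ref{eq:A2}) give $a\le1-\delta+S(\delta)<1$. Under (\ref{eq:main2}), we use (\ref{eq:A1}) for $j\ne i$ and (\ref{eq:A3}) for $j=i$, and get $a\le\sup_i\kappa(\psi_i)<1$. In both cases $d_t(i)\to0$ as $t\to\infty$, by Proposition \ref{prop:key}.

Choose finite sets $\Lambda_n\uparrow I$ and write $Y^n=Y^{\Lambda_n,n}$. For each $(i,t)$ and each $m\ge1$, monotonicity gives $\limsup_n\P(Y^n_t(i)=\unk)\le d_m(i)$. By (b), almost surely $Y^n_t(i)$ is eventually equal to some $X^*_t(i)\in\{0,1\}$, and $X^*$ fits every $Y^{\Lambda,n}$. In particular $p_{(i,t)}(X^*)$ lies between the bounds $p^\pm_t(i)$ of $Y^n$. Taking $n$ such that $Y^n_t(i)\ne\unk$, we see that $X^*$ satisfies (\ref{eq:rec}). Since $X^*_t$ is $\G_t$-measurable, the law $P$ of $X^*$ is compatible.

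Let $P'$ be any compatible measure. Draw the configuration up to time $-n$ from $P'$, independently of $U$, and continue it by (\ref{eq:rec}). The result has law $P'$, and it fits $Y^n$ by (a). On any given finite set it therefore coincides with $X^*$ with probability tending to $1$. Hence $P'=P$. Finally, the time shift of $P$ is compatible, so it equals $P$.
\end{proof}

\begin{proof}{\bf of Corollary \ref{cor:1}.}
For part 1, compute $Y^1,Y^2,\ldots$ up to the last time occurring in $F$, and stop when no symbol $\unk$ is left in $F$. The output is $X^*_F$.

For part 2, let $X^x$ equal $x$ up to time $0$ and follow (\ref{eq:rec}) afterwards. Then $x\mapsto\E[f(X^x_F)]$ is a version of $E[f(X_F)|\F_0]$. Both $X^x$ and $X^*$ fit every $Y^{\Lambda,0}$, so $\P(X^x_t(i)\ne X^*_t(i))\le d_t(i)$. We conclude by a union bound and Proposition \ref{prop:key}.

For part 3 it suffices to find $\lambda>1$ with $a<1$. If $\delta>\delta_*$, choose $\delta'<\delta$ with $S(\delta')<\delta'$, and then $\lambda>1$ with $\lambda(1-\delta)\le1-\delta'$ and $\lambda S(\delta')<\delta'$. By (\ref{eq:A1}) and (\ref{eq:A2}), $a\le1-\delta'+\lambda S(\delta')<1$. In the setting of Theorem \ref{theo:2}, (\ref{eq:A1}) and (\ref{eq:A3}) give
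$$a\le\sup_i\kappa(\psi_i)+\sup_i\sum_{m\ge1}(\lambda^m-1)\big(\psi_i(m)+T_{\psi_i}(m)\big).$$
Under the exponential moment assumption, the last term tends to $0$ as $\lambda\downarrow1$.
\end{proof}

\section{Bistable trees and proof of Theorems \ref{theo:3} and \ref{theo:4}}\label{sec:tree}
The {\it rate} of a stationary spike train is its probability of spiking at time $0$. Let $h:\N\to[0,1]$ be bounded away from $0$. A neuron which spikes with probability $h(n)$ at age $n$ is a renewal process, and its stationary rate is
$$r(h)=\Big(\sum_{n\ge1}\ \prod_{l=1}^{n-1}(1-h(l))\Big)^{-1}.$$
This is non decreasing in $h$. We first show that it is stable under random perturbations of $h$.

Let $(H_t(n))_{t\in\Z,n\in\N}$ be a random field with values in $[\delta,1]$, stationary in $t$ and independent of a sequence $(U_t)$ of i.i.d.\ uniform variables. Define a spike train $\xi$ by putting $\xi_t=1$ whenever $U_t\le\delta$, and by using between these times the recursion $\xi_t=1_{\{U_t\le H_t(n)\}}$, where $n$ is the age at time $t$. This construction is causal and commutes with time shifts.

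\begin{lem}\label{lem:stab}
For every $h:\N\to[\delta,1]$,
$$|\P(\xi_0=1)-r(h)|\le\delta^{-2}\sup_n\E|H_0(n)-h(n)|.$$
\end{lem}

\begin{proof}
Let $\xi'$ be built from the same $(U_t)$, with $h$ in place of $H_t$. It has rate $r(h)$. Suppose that $\xi_0\ne\xi'_0$. Let $t\le0$ be the first time of disagreement after the last $s\le0$ with $U_s\le\delta$. At time $t$ both trains have the same age $n$. Then $U_t$ lies between $H_t(n)$ and $h(n)$, and $U_s>\delta$ for all $s\ne t$ with $t-n<s\le0$. For fixed $t$ and $n$, these last requirements have probability $(1-\delta)^{n-1+|t|}\,\E|H_0(n)-h(n)|$. Sum over $t$ and $n$.
\end{proof}

Consider now a $\delta$-admissible family on a tree. Fix a depth $N$ and numbers $x_z\in[0,1]$, called boundary rates. Put $X_t(z)=1_{\{U_t(z)\le x_z\}}$ for all $z$ of depth at least $N$. Moving towards the root, define the spike train of every other neuron $z$ as above, using $(U_t(z))_t$ and
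\begin{equation}\label{eq:V}
H_t(n)=\phi_z\big(V^z_t(n)/\gamma,n\big),\qquad V^z_t(n)=\gamma\sum_kW_{zk\to z}\sum_{m=1}^ng_{zk}(m)X_{t-m}(zk).
\end{equation}
The spike trains of the children of $z$ are independent of each other and of $(U_t(z))_t$. The law of $X$ is stationary and satisfies (\ref{eq:dyn}) whenever all neurons of $J$ have depth less than $N$. By Lemma \ref{lem:closed}, its limit points as $N\to\infty$ are stationary compatible measures. To obtain two distinct ones, it is thus enough to find two choices of boundary rates for which the rates of the root stay in disjoint closed intervals.

\begin{prop}\label{prop:two}
Let $\eta>0$ and let $h^0,h^1:\N\to[\delta,1]$ be such that ${\cal N}=\{n:h^0(n)\ne h^1(n)\}$ is finite and $\Delta=r(h^1)-r(h^0)>0$. There exists $\eps>0$ with the following property. Consider a row $(w_k,g_k)_{k\in{\cal K}}$ and put $v_k(n)=\gamma|w_k|\sum_{m\le n}g_k(m)$. Suppose that for some ${\cal K}_0\subset{\cal K}$ and all $n\in{\cal N}$,
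\begin{equation}\label{eq:two}
\sup_{k\in{\cal K}_0}v_k(n)\le\eps,\qquad\Gamma(n):=\sum_{k\in{\cal K}_0}v_k(n)\ge(1+\eta)\frac{|h^1(n)-h^0(n)|}{\Delta}.
\end{equation}
Then the tree of this row is bistable at level $\delta$.
\end{prop}

\begin{proof}
Define $\tau>0$ by $(1+\eta)(\Delta-4\tau)=\Delta$, and put $\eps=\delta^2\tau^3\min_{n\in{\cal N}}|h^1(n)-h^0(n)|$. Since $\Delta\le1$, (\ref{eq:two}) implies $\eps\le\delta^2\tau^3\Gamma(n)$ for $n\in{\cal N}$.

$1.$ For $b\in\{0,1\}$, we assign to each neuron a target sequence $h^b_z$. For the root it is $h^b$. For the other neurons,
$$h^b_{zk}=\left\{\begin{array}{ll}h^b&\mbox{if }k\in{\cal K}_0,\ w_k>0,\\h^{1-b}&\mbox{if }k\in{\cal K}_0,\ w_k<0,\\1&\mbox{if }k\notin{\cal K}_0.\end{array}\right.$$
The numbers $\mu_b(n)=\gamma\sum_kw_k\,r(h^b_{zk})\sum_{m\le n}g_k(m)$ do not depend on $z$, and $\mu_1(n)-\mu_0(n)=\Gamma(n)\Delta$. For $n\notin{\cal N}$, let $\phi_z(u,n)=h^0_z(n)=h^1_z(n)$. For $n\in{\cal N}$, let
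$$\phi_z(u,n)=\left\{\begin{array}{ll}h^0_z(n)&\mbox{if }\gamma u\le\mu_0(n)+2\tau\Gamma(n),\\h^1_z(n)&\mbox{if }\gamma u\ge\mu_1(n)-2\tau\Gamma(n),\end{array}\right.$$
and interpolate linearly in between. By (\ref{eq:two}), the absolute value of the slope is at most
$$\frac{\gamma\,|h^1(n)-h^0(n)|}{\Gamma(n)(\Delta-4\tau)}\le\gamma ,$$
so this family is $\delta$-admissible.

$2.$ Fix $b$ and use the boundary rates $x_z=r(h^b_z)$. We show by induction from the boundary that the rate of each neuron $z$ is within $\tau$ of $r(h^b_z)$. Assume that this holds for the children of $z$, and let $n\in{\cal N}$. The children $zk$ with $k\notin{\cal K}_0$ spike at all times. The other terms of $V^z_0(n)$ are independent and bounded in absolute value by $v_k(n)$. Hence
$$|\E V^z_0(n)-\mu_b(n)|\le\tau\Gamma(n),\qquad{\rm Var}\,V^z_0(n)\le\sum_{k\in{\cal K}_0}v_k(n)^2\le\eps\Gamma(n).$$
By Chebyshev's inequality,
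$$\P\big(H_0(n)\ne h^b_z(n)\big)\le\P\big(|V^z_0(n)-\mu_b(n)|>2\tau\Gamma(n)\big)\le\frac{\eps}{\tau^2\Gamma(n)}\le\delta^2\tau .$$
For $n\notin{\cal N}$ we have $H_0(n)=h^b_z(n)$. Lemma \ref{lem:stab} now completes the induction. The rate of the root is thus within $\tau$ of $r(h^b)$ for every $N$, and $2\tau<\Delta$.
\end{proof}

We shall apply this proposition with
\begin{equation}\label{eq:h0}
h^0(1)=1-p,\qquad h^0(n)=\delta\ \ (n\ge2),\qquad r(h^0)=\frac{\delta}{\delta+p},
\end{equation}
where $0<p\le1-\delta$. For small $p$, such a neuron alternates between bursts and silent periods.

\vspace{0.25cm}
\begin{proof}{\bf of Theorem \ref{theo:3}.}
$1.$ Put $\zeta=1-\delta$ and $\bar g(m)=\sup_jg_j(m)$. For each $i$, at most $\gamma w\bar g(1)/\sqrt\zeta$ indices $j$ have $v_{ij}>\sqrt\zeta$, and each of them contributes at most $\zeta$ to the sum in (\ref{eq:S}). Therefore
$$S(\delta)\le\gamma w\bar g(1)\sqrt\zeta+\sup_i\sum_jv_{ij}1_{\{v_{ij}\le\sqrt\zeta\}}+\gamma w\sum_{m\ge2}\zeta^{m-1}\bar g(m).$$
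As $\delta\to1$, the right hand side tends to $\omega$. If $\omega<1$, then (\ref{eq:main}) holds for $\delta$ close to $1$.

$2.$ Let $\omega\ge1$ and fix $\delta$. Take $h^0$ as in (\ref{eq:h0}) with $p=(1-\delta)/2$, and let $h^1$ differ from it only through $h^1(1)=1$. Then ${\cal N}=\{1\}$, $r(h^1)=1$ and
$$\frac{h^1(1)-h^0(1)}{\Delta}=\delta+p<1 .$$
Choose $\eta>0$ with $(1+\eta)(\delta+p)<1$, and let $\eps$ be given by Proposition \ref{prop:two}. The limit in (\ref{eq:omega}) is an infimum, so some neuron $i$ satisfies $\sum_jv_{ij}1_{\{v_{ij}\le\eps\}}\ge(1+\eta)(\delta+p)$. Its row satisfies (\ref{eq:two}), where ${\cal K}_0$ is the set of its synapses with $v_{ij}\le\eps$.
\end{proof}

\begin{proof}{\bf of Theorem \ref{theo:4}.}
Take $h^0$ as in (\ref{eq:h0}), and write $G(n)=\sum_{m\le n}g(m)$ and $\pi(n)=\prod_{l<n}(1-h^0(l))$. Thus $\pi(1)=1$ and $\pi(n)=p(1-\delta)^{n-2}$ for $n\ge2$. For $M\in\N$ and small $s>0$, the sequence
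$$h^1(n)=h^0(n)+sG(n)1_{\{n\le M\}}$$
takes values in $[\delta,1]$. At $h=h^0$, the derivative of $1/r(h)$ with respect to $h(n)$ equals $-\pi(n)/\delta$. Hence $\Delta=r(h^1)-r(h^0)$ satisfies
$$\lim_{s\downarrow0}\frac{\Delta}{s}=\frac{\delta}{(\delta+p)^2}\sum_{n=1}^MG(n)\pi(n).$$
Since
$$\sum_{n\ge1}G(n)\pi(n)=\sum_{m\ge1}g(m)\sum_{n\ge m}\pi(n)=\frac{(\delta+p)g(1)+pB}{\delta},$$
this limit increases to $\chi(p)$ as $M\to\infty$. We can therefore fix $M$, $s$ and $\eta>0$ such that $\theta\Delta\ge(1+\eta)s$.

For the row with $K$ weights $\theta/(\gamma K)$ and ${\cal K}_0={\cal K}$, we have $\Gamma(n)=\theta G(n)$ and $v_k(n)=\theta G(n)/K$. So (\ref{eq:two}) holds for all large $K$, and the tree is bistable. All weights are positive and $h^1\ge h^0$, so the functions $\phi_z$ constructed above are equal and non decreasing in $u$.

This proves the second inequality of (\ref{eq:twosided}). The first one follows from Theorem \ref{theo:1}, because $S(\delta)\le\gamma w\hat g(\delta)$. For the third one, note that $\chi(1-\delta)=g(1)+(1-\delta)B=\hat g(\delta)$, and that for $\delta\le1/2$,
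$$\chi(\delta)=\frac{2g(1)+B}{4\delta}\ge\frac{\hat g(\delta)}{4\delta}.$$
\end{proof}

\section{Proof of Theorem \ref{theo:5}}\label{sec:last}
Write $T=T_\psi$ and $\Pi=\Pi_\psi$. We use the tree in which every neuron has $K$ children, with all weights equal to $-1/(\gamma K)$. Neurons of odd depth have aging function $\psi$, and those of even depth have aging function $\rho1_{\{1\}}$. The kernels are then $\psi$ at even depth and $\rho1_{\{1\}}$ at odd depth. The spiking functions are
\begin{align*}
\phi_{\rm even}(u)&=\max\big\{\delta,\ \min\{1,T(0)+\gamma u\}-\eps\big\},\\
\phi_{\rm odd}(u)&=\max\big\{1-\rho,\ \min\{1,1+\gamma u\}\big\}.
\end{align*}
The parameters $\eps$, $\delta$ and $K$ will be chosen in this order, with $0<\delta\le\min\{1-\rho,1-\eps\}$. The family is then $\delta$-admissible. We use the construction (\ref{eq:V}) with an even depth $N$ and a constant boundary rate, so that neurons of equal depth have equal rates.

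$1.$ Let $z$ have even depth less than $N$, and suppose that its grandchildren have rate $x$. The potential $u$ of a child of $z$ always satisfies $\gamma u\in[-\rho,0]$, where $\phi_{\rm odd}$ is affine. So the children have rate $1-\rho x$. It follows that $V^z_0(n)$ has mean $-(1-\rho x)(T(0)-T(n))$ and variance at most $T(0)^2/K$. Put
$$f_x(n)=\min\{1,\ \rho xT(0)+(1-\rho x)T(n)\},\qquad h_x(n)=\max\{\delta,f_x(n)-\eps\}.$$
Both are non decreasing in $x$. Since $h_x(n)=\phi_{\rm even}(\E V^z_0(n)/\gamma)$, Lemma \ref{lem:stab} gives
\begin{equation}\label{eq:step}
|\P(X_0(z)=1)-r(h_x)|\le\frac{T(0)}{\delta^2\sqrt K}.
\end{equation}

$2.$ We construct an active phase. If $0<\rho xT(0)\le1$, then $f_x(n)\ge\min\{1,T(n)\}$ and $f_x(n)\ge\rho xT(0)$ for all $n$. Using the first bound for $n\le M$ and the second one for $n>M$, we obtain
$$\frac1{r(f_x)}\le M+\frac1{\rho xT(0)}\prod_{m=1}^M(1-T(m))_+ .$$
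As $M$ is arbitrary,
$$\limsup_{x\downarrow0}\frac{x}{r(f_x)}\le\frac{\Pi}{\rho T(0)}<1 .$$
Fix $x_1\in\,]0,1[$ with $r(f_{x_1})>x_1$. By dominated convergence, we can choose $0<\eps<\inf_nf_{x_1}(n)$ such that $r(f_{x_1}-\eps)>x_1$. Then $r(h_{x_1})>x_1$ for any choice of $\delta$.

$3.$ We construct a quiet phase. Choose $x_0\in\,]0,x_1[$ with $\rho x_0T(0)\le\eps/2$, and $M\ge1$ with $T(M)\le\eps/2$. Then $h_{x_0}(n)=\delta$ for $n\ge M$, and $h_{x_0}(n)\le1-\eps$ for all $n$. Hence $1/r(h_{x_0})\ge\eps^M/\delta$. We fix $\delta$ so small that $r(h_{x_0})<x_0$.

$4.$ Finally, choose $K$ such that the right hand side of (\ref{eq:step}) is smaller than both $x_0-r(h_{x_0})$ and $r(h_{x_1})-x_1$. By (\ref{eq:step}) and monotonicity, the rate of $z$ is at most $x_0$ if $x\le x_0$, and at least $x_1$ if $x\ge x_1$. So for every even $N$, the boundary rate $x_0$ gives the root a rate in $[0,x_0]$, and the boundary rate $x_1$ gives it a rate in $[x_1,1]$. Taking limit points as $N\to\infty$, we obtain two distinct stationary compatible measures. \hfill $\bullet$

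\end{document}
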